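# Exact divergence of the critical disorder in spatially structured random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha and Roy recently introduced the ExpRRG model, an Anderson model on a random regular graph of degree $K$ whose hopping decays with graph distance over a length $\xi$. Their mean-field theory gives a critical disorder with a simple pole at $\xi_c=1/\ln(K-1)$. We determine the strong-disorder phase diagram rigorously, in the thermodynamic limit and for every $K\ge3$. The pole is in fact double. We obtain its exact coefficient, which is half of that given by the upper limit approximation, and we locate the mobility edge. We prove that extended states survive arbitrarily strong disorder at $\xi_c$, and that for $\xi_c<\xi<2\xi_c$ strong disorder makes the entire spectrum absolutely continuous. The proofs rest on an exact cavity recursion for the long-ranged model.

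## I. Introduction

Tree-like graphs are among the few settings in which both sides of the Anderson transition [1] can be controlled. For nearest-neighbour hopping, the self-consistent theory of Refs. [2,3] is supported by rigorous criteria for localisation [4] and delocalisation [5]. At large connectivity, Bapst obtained the asymptotic critical disorder [6], and Aggarwal and Lopatto proved that mobility edges exist [7]. Liu and Lopatto carried the latter result over to random regular graphs (RRGs) [8].

Saha and Roy [9] asked how this picture changes when every pair of sites at distance $r$ is coupled by $te^{-(r-1)/\xi}$. Using exact diagonalisation and a truncated locator expansion, they concluded that localisation is lost beyond a critical range. For Gaussian disorder of standard deviation $W$, their mean-field phase boundary is

$$
W_c^{\rm MF}=\frac{\sqrt{2e^{\gamma_E}}\,Kt}{1-(K-1)e^{-1/\xi}},\tag{1}
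$$

where $\gamma_E$ is Euler's constant.

The position of the pole agrees with resonance counting [10]. Such counting is not conclusive for deterministic hopping, however, since correlations can preserve localisation where it predicts none [11]. The theorems of Refs. [5–8] do not apply either, because the hopping graph is complete.

### A. Overview

We prove that the critical range is exactly $\xi_c=1/\ln(K-1)$, and that as $\xi\uparrow\xi_c$ the critical disorder is asymptotic to

$$
\boxed{\;W_*=\frac{4Kt\,\ln(K-1)}{\sqrt{2\pi}\,\big[1-(K-1)e^{-1/\xi}\big]^2}\;}\tag{2}
$$

This holds at every fixed $K\ge3$, including the value $K=3$ simulated in Ref. [9]. Near $\xi_c$ the line (1) therefore lies deep inside the delocalised phase. Equation (2) follows from a single criterion, Theorem 1, which covers all energies on both sides of $\xi_c$.

Several ingredients have precedents. The inverse of the hopping matrix of a tree is a nearest-neighbour operator [12], and inverting the hopping is a device of Nosov, Khaymovich and Kravtsov [11]. Here it turns strong disorder into weak disorder with Cauchy tails. A square-root shift of the mobility edge at weak Cauchy disorder goes back to the self-consistent theory of Abou-Chacra and Thouless [3]. Our two spectral criteria adapt those of Refs. [4,5]. The main new steps are the matching upper and lower estimates in Lemmas 1 and 2.

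### B. Organisation of the paper

Sections II and III define the model and the phases. Section IV states the phase diagram, derives the recursion, and treats the localised and delocalised phases in turn. Section V returns to finite graphs, and Sec. VI concludes. Appendix A proves the estimate on the cavity fields.

## II. The model and its thermodynamic limit

Set $t=1$ and

$$
k=K-1,\quad a=e^{-1/\xi},\quad c=1-a^2,\quad b=c/a,\quad \theta=ka^2,\quad \delta=\xi^{-1}-\xi_c^{-1}.
$$

Thus $ka=e^{-\delta}$. With $r_{xy}$ the graph distance, the Hamiltonian is

$$
H=\frac{T-1}{a}+\sum_x\epsilon_x|x\rangle\langle x|,\qquad T_{xy}=a^{r_{xy}}.
$$

The $\epsilon_x$ are independent, with density $\rho(\epsilon)=e^{-\epsilon^2/2W^2}/(\sqrt{2\pi}W)$. As in Ref. [9], we assume $\xi<2\xi_c$, that is, $\theta<1$.

We first work on the infinite $K$-regular tree. Section V shows that this is the thermodynamic limit. If $\mathsf A$ is the adjacency operator, direct substitution gives [12]

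$$
(1+\theta-a\mathsf A)\,T=c.\tag{3}
$$

The columns of $T$ are square summable, and $\|\mathsf A\|=2\sqrt k$ implies $1+\theta-a\mathsf A\ge(1-\sqrt\theta)^2$. Hence $T$ is bounded and $H$ is self-adjoint. Since the potential has full support, the spectrum is almost surely $\mathbb R$.

## III. Diagnostics for the two phases

Let $G(z)=(z-H)^{-1}$, and define the self-energy by $G_{xx}=(z-\epsilon_x-\Sigma_x)^{-1}$.

An energy is **localised** if it lies in an open interval $I$ such that, for some $\kappa>0$,

$$
\sum_y e^{\kappa r_{xy}}\,\mathbb E\sup_\tau\big|\langle y|e^{-iH\tau}1_I(H)|x\rangle\big|<\infty.\tag{4}
$$

By the RAGE theorem, the spectrum in $I$ is then almost surely pure point.

An energy is **delocalised** if it lies in an open interval in which, almost surely, the spectrum is purely absolutely continuous and the local density of states $-\pi^{-1}\operatorname{Im}G_{xx}(E+i0)$ is positive almost everywhere.

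The critical disorder $W_c(\xi)$ is the infimum of those $W'$ such that all energies are localised whenever $W>W'$.

## IV. ExpRRG model

### A. Phase diagram

Define

$$
A(E)=\frac{b\,\rho(E)}{1-\theta},\qquad \Lambda(E)=2\sqrt{A(E)/\xi}-\delta,\qquad \sigma=\frac1{W+|E|},\qquad\gamma=\sigma\ln\frac1\sigma.
$$

**Theorem 1.** Fix $K\ge3$, $W_0>0$ and a compact set $\Xi\subset(0,2\xi_c)$. There are $C,\sigma_0>0$ such that, for $\xi\in\Xi$, $W\ge W_0$ and $\sigma<\sigma_0$,

- $E$ is localised if $\Lambda(E)<-C\gamma$;
- $E$ is delocalised if $\Lambda(E)>C\gamma$.

At the band centre the first term of $\Lambda$ is of order $W^{-1/2}$, whereas $\gamma=W^{-1}\ln W$. The criterion is therefore asymptotically sharp.

**Theorem 2.** Let $K\ge3$.

1. $W_c(\xi)$ is finite for $\xi<\xi_c$, and $W_c=W_*[1+O(\delta\ln\delta^{-1})]$ as $\xi\uparrow\xi_c$. For small $\delta>0$, the energy $E=0$ is delocalised throughout $W_1\le W\le W_*(1-C'\delta\ln\delta^{-1})$, where $W_1$ and $C'$ depend only on $K$.
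2. Let $\xi\uparrow\xi_c$ with $W/W_*<1$ fixed. Then $|E|<E_-$ is delocalised and $|E|>E_+$ is localised, where
$$E_\pm/W=\sqrt{2\ln(W_*/W)}+O(\delta\ln\delta^{-1}).$$
3. At $\xi=\xi_c$ and large $W$, all energies $|E|\le W\sqrt{\ln W}$ are delocalised.
4. For $\xi_c<\xi<2\xi_c$ and large $W$, every real energy is delocalised. For these $\xi$ and any $W>0$, all sufficiently large $|E|$ are delocalised.
5. For any $\xi<2\xi_c$ and sufficiently small $W$, the interval $|E+1/a|<W$ is localised.

Parts 4 and 5 show that localised states do exist beyond the critical range, and that they are removed by *increasing* the disorder.

*Proof of parts 1–4 from Theorem 1.* For fixed $\xi$, we have $\Lambda\to-\delta$ and $\gamma\to0$ as $\sigma\to0$. This proves part 4 and the finiteness of $W_c$. At $\xi_c$, $\Lambda$ is at least a constant times $W^{-3/4}$ for $|E|\le W\sqrt{\ln W}$, which proves part 3.

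As $\delta\downarrow0$ we have $b/(1-\theta)=K+O(\delta)$, so

$$
\Lambda(E)=\delta\Big[(1+O(\delta))\sqrt{W_*/W}\,e^{-E^2/4W^2}-1\Big].
$$

If $W/W_*$ is bounded below, then $\gamma=O(\delta^2\ln\delta^{-1})$ uniformly in $E$. This gives part 2, and part 1 for $W\ge W_*/4$. For $W\le W_*/4$, $\Lambda(0)$ is at least a constant times $W^{-1/2}$, which exceeds $C\gamma$ once $W\ge W_1$. ∎

The rest of this section proves Theorem 1 and part 5. Unless stated otherwise, constants depend only on $K$, $W_0$ and $\Xi$.

### B. Exact self-consistent theory

#### 1. The recursion

Restrict $H$ to a finite connected set $V\ni x$, root the tree at $x$, and take $\operatorname{Im}z>0$. Extend $\psi=G(z)|x\rangle$ by zero outside $V$ and put $\phi=T\psi$. At $y\in V\setminus\{x\}$, the equation for $\psi$ reads

$$
c\psi_y=q_y\phi_y,\qquad q_y=\frac b{z+a^{-1}-\epsilon_y}.
$$

At every site, Eq. (3) gives $c\psi_y=(1+\theta)\phi_y-a\sum_{y'\sim y}\phi_{y'}$.

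For $y\notin V$ we have $\phi_y=a\phi_{{\rm parent}(y)}$, and we set $Z_y=0$. Solving inwards gives $\phi_y=g_y\phi_{{\rm parent}(y)}$, with

$$
X_y=q_y+a^2\!\!\sum_{y'\text{ child of }y}\!\!Z_{y'},\qquad Z_y=\frac{X_y}{1-X_y},\qquad g_y=\frac a{1-X_y}.\tag{5}
$$

At the root, $c\psi_x=(c-\hat X)\phi_x$ with $\hat X=a^2\sum_{y\sim x}Z_y$. For the path $x=x_0,\dots,x_n=y$ it follows that

$$
\Sigma_x=\frac{\hat X}{a(c-\hat X)},\qquad \frac{G_{yx}}{G_{xx}}=\frac{q_y}{c-\hat X}\prod_{j=1}^ng_{x_j}.\tag{6}
$$

These identities are rational, so in finite volume they also hold almost surely at each real energy.

If $V$ consists of $x$ and one truncated branch, $\Sigma_x$ is a Möbius function of a single $Z$. Strong resolvent convergence then shows that $Z$ converges as the branch grows. The limit is analytic in $z$ and has $\operatorname{Im}Z<0$. Thus (5) and (6) hold on the infinite tree.

#### 2. Transfer matrices

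At a vertex of a path, collect the on-site term and the $k-1$ side branches into

$$
\zeta=c^{-1}\Big(q+a^2\sum_{i=1}^{k-1}Z_i\Big).\tag{7}
$$

The variables $\zeta$ at different vertices of the path are independent. Put

$$
M_\zeta=N_\zeta D,\quad N_\zeta=\begin{pmatrix}1+\zeta&\zeta\\-\zeta&1-\zeta\end{pmatrix},\quad D=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad e(X)=\begin{pmatrix}X\\c-X\end{pmatrix}.
$$

Then $\det M_\zeta=1$ and $\|e(X)\|\ge c/2$, and (5) becomes

$$
M_\zeta\,e(X_y)=g_y^{-1}\,e(X_{{\rm parent}(y)}).\tag{8}
$$

We write $P_n$ for a product of $n$ such matrices with independent $\zeta$'s.

For a real random variable $Y$ with density $p_Y$, define

$$
m(Y)=\mathbb E\min(|Y|,1),\qquad u_Y(y)=y^2p_Y(y).
$$

The first lemma, proved in Appendix A, says that $\zeta$ is typically small and has a Cauchy tail of amplitude $A(E)$.

**Lemma 1.** Let $z=E$ be real, let $\sigma$ be small, and let the side branches in (7) be finite. Then $m(\zeta)\le C\gamma$, and $u_\zeta(y)=A'+O(\sigma\gamma)$ for $|y|$ bounded away from zero. The number $A'$ lies in $[0,A(E)]$ and tends to $A(E)$ as the side branches increase to the full ones.

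#### 3. The square-root law

**Lemma 2.** Let the $\zeta$'s be any independent real variables with densities. Suppose that $m(\zeta)\le\bar m$, and that $A_-\le u_\zeta\le A_+$ on $J=[\frac{1-a}{1+a},\frac{1+a}{1-a}]$. Assume $A_-\ge0$, $0<A_+\le\bar m$, and $\bar m$ small. Then

$$
\mathbb E\|P_n\|^{-1}\le C_{\bar m}\,a^n\exp\big[n\big(2\sqrt{A_+/\xi}+C\bar m\big)\big],\tag{9}
$$

$$
\limsup_{n\to\infty}\frac1n\ln\mathbb E\|P_n\|^{-1}\ge\ln a+2\sqrt{A_-/\xi}-C\bar m.\tag{10}
$$

*Proof.* Define the Möbius map $n_\zeta$ by $[1+n_\zeta(v)]^{-1}=(1+v)^{-1}-\zeta$. With $v=a^2w$ and $w'=n_\zeta(v)$,

$$
M_\zeta\binom w1=\frac{1-\zeta(1+v)}a\binom{w'}1.
$$

Each step thus defines a positive kernel

$$
\mathcal Kf(w)=\mathbb E\big[|1-\zeta(1+v)|^{-1}f(w')\big].
$$

The kernel may vary from step to step, but all the estimates below are uniform.

Split the line into $S=\{|w|\le1/a\}$ and its complement $U$. At $\zeta=0$, these are neighbourhoods of the stable and unstable fixed points, $0$ and $\infty$. Set

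$$
f_\beta(w)=e^{\beta|w|}1_S(w),\qquad \nu_\beta(dw)=e^{\beta/|w|}1_U(w)\frac{dw}{|w|}.
$$

We estimate the four types of step.

*From $S$ to $U$.* Put $\omega=1/w'$, so that $|v|,|\omega|\le a$. The step requires

$$
\zeta=\frac1{1+v}-\frac\omega{1+\omega}=\frac{1-v\omega}{(1+v)(1+\omega)}\in J.
$$

Changing variables from $\zeta$ to $w'$ gives

$$
\mathcal K(w,dw')=u_\zeta(\zeta)\,\frac{(1+v)(1+\omega)}{(1-v\omega)^2}\,\frac{dw'}{|w'|}.
$$

Hence, for a constant $\beta_0$,

$$
A_-f_{-\beta_0}(w)\,\nu_{-\beta_0}(dw')\le\mathcal K(w,dw')\le A_+f_{\beta_0}(w)\,\nu_{\beta_0}(dw').\tag{11}
$$

*From $S$ to $S$.* For $|v|\le a$ and $|\beta|\le\beta_0$, consider

$$
F_\beta(v,\zeta)=\frac{f_\beta(n_\zeta(v))}{|1-\zeta(1+v)|}=\frac{|1+n_\zeta(v)|}{1+v}\,f_\beta(n_\zeta(v)).
$$

This function is bounded. It is also Lipschitz near $\zeta=0$, because $v$ is well inside $S$. Therefore $\mathbb EF_\beta(v,\zeta)=e^{\beta|v|+O(\bar m)}$, and

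$$
\mathcal Kf_\beta=e^{O(\bar m)}f_{a^2\beta}\quad\text{on }S.\tag{12}
$$

*From $U$ to $U$.* The relation $w'=n_\zeta(v)$ is equivalent to $1/v=n_\zeta(1/w')$. At fixed $\zeta$, a change of variables then shows that the weighted image of $\nu_\beta$ has density $F_{a^2\beta}(1/w',\zeta)/|w'|$ on $U$. The same estimate gives

$$
\nu_\beta\mathcal K=e^{O(\bar m)}\nu_{a^2\beta}\quad\text{on }U.\tag{13}
$$

*From $U$ to $S$.* At $\zeta=0$,

$$
\nu_0\mathcal Kf_0=\int_{a^{-1}<|w|\le a^{-3}}\frac{dw}{|w|}=\frac4\xi.
$$

For small fixed $\zeta$, the integrand and the endpoints change by $O(|\zeta|)$. For arbitrary $\zeta$, put $\tilde\omega=1/v$. The integral becomes $\int|dw'/d\tilde\omega|^{1/2}d\tilde\omega$ over $|\tilde\omega|<1/a$, $|w'|\le1/a$, which is at most $2/a$ by Cauchy–Schwarz. Averaging over $\zeta$,

$$
\nu_0\mathcal Kf_0=(4/\xi)\,e^{O(\bar m)}.\tag{14}
$$

*Summing over histories.* Both bounds in (11) have rank one, so they split a history into cycles. A cycle consists of $j$ steps within $U$, a step to $S$, $i$ steps within $S$, and a step back to $U$. Its length is $i+j+2$. By (11)–(14), its weight is bounded above and below by $e^{\pm C\bar m(i+j+2)}c^\pm_{ij}$, where

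$$
c_{ij}^\pm=\frac{4A_\pm}\xi\,e^{\pm C(a^{2i}+a^{2j})}.
$$

For $0<x\le1$,

$$
\sum_{i,j\ge0}c^\pm_{ij}\,e^{-x(i+j+2)}=\frac{4A_\pm}\xi\Big(\frac1x+O(1)\Big)^2.\tag{15}
$$

If $A_\pm>0$, this sum equals one at $x_\pm=2\sqrt{A_\pm/\xi}+O(A_\pm)$. Its terms then form a probability distribution of cycles. The total $c^\pm$-weight of all cycle sequences of length $n$ is therefore $e^{nx_\pm}\pi_n^\pm$, where the renewal probabilities satisfy $\pi^\pm_n\le1$ and $\sum_n\pi^\pm_n=\infty$.

For the upper bound, use

$$
\mathbb E\|P_n\|^{-1}\le\mathbb E\|P_n(0,1)^T\|^{-1}=a^n\,\mathcal K^n\big[(1+w^2)^{-1/2}\big](0).
$$

The function $(1+w^2)^{-1/2}$ is bounded and $\nu_{\beta_0}$-integrable. An incomplete first or last cycle of length $l$ thus has weight at most $C(l+1)e^{C\bar ml}$. Absorbing polynomial factors into $C_{\bar m}e^{\bar mn}$ gives (9).

For the lower bound, let $Q_n=\nu_{-\beta_0}\mathcal K^nf_{-\beta_0}$. If $A_->0$, then $A_-Q_{n-1}\ge e^{n(x_--C\bar m)}\pi_n^-$, so

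$$
\limsup_{n\to\infty} n^{-1}\ln Q_n\ge x_--C\bar m.
$$

If $A_-=0$, the same holds with $x_-=0$ by (12) and (14). Finally, for every $s\in(0,1)$,

$$
a^nQ_n\le C\,\mathbb E\!\int_{-a}^a\!\frac{d\omega}{\|P_n(1,\omega)^T\|}\le C\,\mathbb E\frac{\ln(2\|P_n\|)}{\|P_n\|}\le C_s\big(\mathbb E\|P_n\|^{-1}\big)^s.
$$

The middle inequality holds because a unit vector at angle $\varphi$ to the most contracted direction has an image of norm at least $\max(\|P_n\||\sin\varphi|,\|P_n\|^{-1})$. Letting $n\to\infty$ and then $s\uparrow1$ proves (10). ∎

The square in (15) is the origin of the double pole in (2). Each resonance costs one factor of $A$ and carries two freely summed lengths.

### C. Localised phase

The following criterion is of the fractional-moment type [4]. It holds for every $W>0$ and $\xi<2\xi_c$.

**Proposition 1.** Let $I$ be a bounded open interval, $0<s<1$ and $\lambda<1/k$. Suppose that $\mathbb E\|P_n\|^{-s}\le C\lambda^n$ for all $n$, all $E\in I$ and all finite side branches. Then (4) holds.

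*Proof.* Here constants may depend on $W$, $I$ and $s$, but not on the volume.

First, $p_\zeta(y)\le C/(1+y^2)$. Indeed, $p_q$ and $u_q$ are bounded, and $p_X\le\|p_q\|_\infty$ gives $p_Z(y)\le C/(1+y)^2$. The sum rule (A2) then bounds $u_\zeta$ at large argument, while $p_\zeta\le c\|p_q\|_\infty$ everywhere. Comparison with a Cauchy variable yields

$$
\mathbb E|\alpha\zeta+\beta|^{-s}\le C(|\alpha|+|\beta|)^{-s}.\tag{16}
$$

For unit vectors $\ell,v$, the polynomial $\ell^TM_\zeta M_{\zeta'}v$ is affine in each variable. It is never identically zero. To see this, note that the vectors $N_\zeta v$, $\zeta\in\mathbb R$, span $\mathbb R^2$ unless $v\parallel(1,-1)$, and that $Dv$ and $D^2v$ cannot both have this direction. By compactness, the largest coefficient of the polynomial is bounded below. Applying (16) twice gives, for all nonzero $\ell,v$,

$$
\mathbb E|\ell^TM_\zeta M_{\zeta'}v|^{-s}\le C(\|\ell\|\,\|v\|)^{-s}.\tag{17}
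$$

Let $V$ be a finite ball and $n=r_{xy}\ge5$. By (6) and (8),

$$
\frac{G_{yx}}{G_{xx}}=\frac{q_y}{\ell^TP_{n-1}\,e(X_y)},\qquad\ell^T=(0,1)M_{\zeta_0},\qquad c\zeta_0=\hat X-a^2Z_{x_1}.
$$

Here $\|\ell\|\ge a/2$. Apply (17) to the two matrices at each end of $P_{n-1}$. This gives

$$
\mathbb E|G_{yx}/G_{xx}|^s\le C\,\mathbb E|q_y|^s\,\mathbb E\|P_{n-5}\|^{-s}\le C\lambda^n.
$$

Let $(E_j,\psi_j)$ be the eigenpairs in $V$. The ratio $G_{yx}/G_{xx}$ is independent of $\epsilon_x$ and equals $\psi_j(y)/\psi_j(x)$ at $E_j$. Also $dE_j/d\epsilon_x=|\psi_j(x)|^2$, and almost every $E$ is an eigenvalue for exactly one value of $\epsilon_x$. Changing variables from $\epsilon_x$ to $E$ gives

$$
\mathbb E\sum_{E_j\in I}|\psi_j(x)|^{2-s}|\psi_j(y)|^s\le\rho(0)\int_I\mathbb E|G_{yx}/G_{xx}|^s\,dE.\tag{18}
$$

Combine this with the same bound for $x\leftrightarrow y$. Cauchy–Schwarz shows that $Q_V=\sum_{E_j\in I}|\psi_j(x)\psi_j(y)|$ has mean at most $C\lambda^n$.

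By strong resolvent convergence, $|f(H)_{yx}|\le\liminf_VQ_V$ for every continuous $f$ supported in $I$ with $|f|\le1$. The function $e^{-iE\tau}1_I(E)$ is a pointwise limit of such $f$. Fatou's lemma and $k\lambda<1$ now give (4). ∎

*Proof of localisation in Theorem 1.* Use Lemma 1 in (9), with $\bar m=C\gamma$ and $A_+=A+C\sigma\gamma$. Since $\sqrt{A_+}=\sqrt A+O(\gamma)$,

$$
\mathbb E\|P_n\|^{-1}\le C_{\bar m}\,k^{-n}e^{n(\Lambda+C\gamma)}.
$$

If $\Lambda+C\gamma<0$, the inequality $\mathbb E\|P_n\|^{-s}\le(\mathbb E\|P_n\|^{-1})^s$ verifies the hypothesis of Proposition 1 near $E$, for $s$ close to one. ∎

*Proof of Theorem 2, part 5.* For $|E+1/a|<W$ we have $\|p_q\|_\infty\le CW$, with $C$ independent of $W$. Applying (8) to $e(0)$ gives $\|P_n\|^{-1}\le2\prod|g|$. Every factor except the first, which equals $a$, has conditional mean of $|g|^{1/2}$ at most $C\sqrt W$. Thus $\mathbb E\|P_n\|^{-1/2}\le2(C\sqrt W)^{n-1}$, and Proposition 1 applies for small $W$. ∎

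### D. Delocalised phase

For almost every $E$, the limit $Z(E+i0)$ exists and is finite almost surely. By (5), it is real exactly when it is real at all $k$ children. The probability $p$ that it is real therefore satisfies $p=p^k$, so it is zero or one.

The next statement is a version of the resonant delocalisation criterion of Aizenman and Warzel [5], and it uses their idea of comparing quantiles. Their theorem concerns almost every energy at a fixed law of the potential. The law of $q$ varies with the energy, so we give a proof at fixed $E$.

**Proposition 2.** If $Z(E+i0)$ is almost surely finite and real, then $k^n\,\mathbb E\|P_n\|^{-1}$, evaluated at $E+i0$, is bounded in $n$.

*Proof.* We first show that there is $c_0>0$ such that, for all $n\ge6$ and all real unit vectors $v$,

$$
\mathbb P\big(\|P_nv\|\le\tfrac12\big)\ge c_0\,\mathbb E\|P_{n-6}\|^{-1}.\tag{19}
$$

In the coordinates $(av_1+v_2/a,\;v_1+v_2)$,

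$$
M_\zeta=\begin{pmatrix}h&-1\\1&0\end{pmatrix},\qquad h=a+a^{-1}-b\zeta.
$$

The variable $h$ has an almost everywhere positive density, because $q$ does. A product of three such matrices has lower right entry $-h_2$ and off-diagonal entries $h_1h_2-1$ and $1-h_2h_3$. So $(h_1,h_2,h_3)$ are smooth coordinates on a set of full measure in $SL_2(\mathbb R)$, and $P_3$ has an almost everywhere positive density with respect to Haar measure.

The density of $P_6$ is a convolution of two such densities. It is everywhere positive and lower semicontinuous, hence bounded below on $\{\|P\|\le8\}$. The law of $P_6v$ thus dominates a fixed, nonzero, rotation-invariant measure on the disc of radius $1/4$.

For any $P\in SL_2(\mathbb R)$, a uniformly distributed unit vector $v'$ satisfies $\|Pv'\|\le2$ with probability at least $2/(\pi\|P\|)$. Writing $P_n=P_{n-6}P_6$ proves (19).

Now suppose that the proposition fails. By (19), we can fix $n$ such that $\mathbb P(\|P_nv\|\le\frac12)\ge3k^{-n}$ for all real unit $v$. At $z=E+i\eta$, set

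$$
Y_y=\frac{|\operatorname{Im}X_y|}{\|e(X_y)\|^2}>0,\qquad v_y=\frac{e(X_y)}{\|e(X_y)\|}.
$$

Equation (5) gives $|\operatorname{Im}X_{{\rm parent}(y)}|\ge|g_y|^2|\operatorname{Im}X_y|$. Let $y$ be one of the $k^n$ descendants of a vertex $o$ at depth $n$, and let $P^{(y)}$ be the product along the path between them. Then (8) yields

$$
Y_o\ge Y_y/\|P^{(y)}v_y\|^2.\tag{20}
$$

The variables $Y_o$ and $Y_y$ have the same law. Put $\alpha=k^{-2n}$, and choose $Y_*>0$ with $\mathbb P(Y>Y_*)\le\alpha\le\mathbb P(Y\ge Y_*)$. For each $y$, define two events:

- $\mathcal B_y\subset\{Y_y\ge Y_*\}$ has probability exactly $\alpha$ and depends only on the branch at $y$.
- $\mathcal A_y$ is the event that $\|P^{(y)}v_y\|\le\frac12$ at $E+i0$.

The events $\mathcal B_y$ are independent, and $P^{(y)}$ is independent of the branch at $y$. Inclusion–exclusion therefore gives

$$
\mathbb P\Big(\bigcup_y\mathcal A_y\cap\mathcal B_y\Big)\ge3\alpha-k^{2n}\alpha^2=2\alpha.
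$$

Let $\eta\downarrow0$ with $n$ fixed. Outside an event of probability $o(1)$, each $\mathcal A_y$ implies $\|P^{(y)}v_y\|<1$ at $E+i\eta$. Then (20) gives $\mathbb P(Y_o>Y_*)\ge2\alpha-o(1)$, which contradicts the choice of $Y_*$. ∎

*Proof of delocalisation in Theorem 1.* Let $I$ be a bounded open interval on which $\sigma<\sigma_0$ and $\Lambda>C\gamma$. Let $I_0\subset I$ be the set of energies at which $Z(E+i0)$ is almost surely real. We show that $I_0$ has measure zero.

Let $Z^{(n)}$ be the field of a branch truncated at depth $n$. The functions $F_n=(Z^{(n)}+i)/(Z^{(n)}-i)$ are analytic and bounded by one in the upper half-plane, where they converge to the corresponding function $F$ of $Z$. Their boundary values therefore converge weak-* in $L^\infty(\mathbb R)$. Since $|F|=1$ on $I_0$,

$$
\mathbb E\int_{I_0}|F_n-F|^2\,dE\le2\,\mathbb E\int_{I_0}\big(1-\operatorname{Re}F_n\bar F\big)\,dE\longrightarrow0.
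$$

Along a subsequence, $Z^{(n)}(E)\to Z(E+i0)$ in probability for almost every $E\in I_0$.

The bounds of Lemma 1 survive convergence in law. At these energies, (10) with $A_-=\max(A-C\sigma\gamma,0)$ gives

$$
\limsup_{n\to\infty}\frac1n\ln\big(k^n\,\mathbb E\|P_n\|^{-1}\big)\ge\Lambda-O(\gamma).
$$

The right side is positive if the constant in Theorem 1 is large enough. By Proposition 2, $I_0$ is null.

Equation (6) now shows that, almost surely, $\Sigma_x(E+i0)$ is finite and nonreal for almost every $E\in I$. The local density of states is positive there.

The singular part of the spectral measure $\mu_x$ is carried by energies at which $\Sigma_x(E+i0)$ is real. Within $I$ this set is null, and it does not depend on $\epsilon_x$. Since $\int\mu_x\,d\epsilon_x$ is Lebesgue measure [13], the singular part vanishes in $I$ almost surely, for every $x$. ∎

## V. Finite random regular graphs

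Let $(E_j,\psi_j)$ be the eigenpairs on an RRG with $N$ sites, and let $\mathcal I_2(\psi)=\sum_x|\psi(x)|^4$ be the inverse participation ratio (IPR). Fix a nonzero, continuous, compactly supported energy filter $\Phi\ge0$, and define

$$
\bar{\mathcal I}_2=\frac1N\,\mathbb E\sum_j\Phi(E_j)^2\,\mathcal I_2(\psi_j),
$$

$$
\mathcal R_N(\tau)=\frac1N\,\mathbb E\sum_{x,j,l}\Phi(E_j)\Phi(E_l)\,|\psi_j(x)\psi_l(x)|^2\,e^{-\tau^2(E_j-E_l)^2/2}.
$$

The second quantity is the filtered return probability, averaged over a Gaussian window of times of width $\tau$.

**Theorem 3.** For $\xi<2\xi_c$, the limit $\mathcal R=\lim_{\tau\to\infty}\lim_{N\to\infty}\mathcal R_N(\tau)$ exists.

1. If $\Phi$ is supported on localised energies, then $\mathcal R>0$.
2. If $\Phi$ is supported on delocalised energies, then $\mathcal R=0$ and $\bar{\mathcal I}_2\to0$.
3. For fixed $\varepsilon>0$, small $\delta>0$ and $W\ge(2+\varepsilon)W_*$, we have $\liminf_N\bar{\mathcal I}_2>0$.

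*Proof.* Balls of slowly growing radius around a uniformly chosen site are trees with probability tending to one. Identify them, together with their potentials, with balls of the infinite tree.

In any $K$-regular graph, at most $Kk^{r-1}$ sites lie at distance $r$ from a given site. The hoppings longer than $r$ from that site thus have squared norm $O(\theta^r)$, uniformly in $N$. It follows that the Hamiltonians converge on finitely supported vectors. These form a core, so the convergence holds in the strong resolvent sense, and the local spectral measures converge weakly. Taking $N\to\infty$ and then $\tau\to\infty$,

$$
\mathcal R=\mathbb E\sum_E\Phi(E)^2\,\mu_x(\{E\})^2.
$$

Parts 1 and 2 follow, using $\bar{\mathcal I}_2\le\mathcal R_N(\tau)$.

Part 3 uses the self-avoiding walk bound [4,14]. Let $G^{(x)}$ be the Green's function with site $x$ deleted. For $y\ne x$,

$$
\frac{G_{yx}}{G_{xx}}=\sum_{x'\ne x}H_{xx'}\,G^{(x)}_{x'x'}\,\frac{G^{(x)}_{yx'}}{G^{(x)}_{x'x'}}.
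$$

The last ratio is independent of $\epsilon_{x'}$. Averaging and iterating gives $\sum_y\mathbb E|G_{yx}/G_{xx}|^s\le(1-\Gamma_s)^{-1}$, provided that $ka^s<1$ and

$$
\Gamma_s=\frac{[2\rho(0)]^s}{1-s}\,\frac K{1-ka^s}<1.
$$

Choose $1-s=\delta\xi/2$. Then $\Gamma_s\to2W_*/W$ as $\delta\downarrow0$ at fixed $W/W_*$, and $\Gamma_s$ decreases with $W$. So $\Gamma_s<1$ under the stated hypothesis.

Sum (18) over $x$ and $y$. Use $\sum_y|\psi(y)|^s\ge1$ and Jensen's inequality $\sum_x|\psi(x)|^{2-s}\ge\mathcal I_2^{-s/2}$. This bounds the filtered mean of $\mathcal I_2^{-s/2}$ uniformly in $N$. A second use of Jensen's inequality gives part 3. ∎

To leading order in $\delta$, the equation $\min_s\Gamma_s=1$ is the upper limit approximation of Ref. [9], and the value of $s$ chosen above is the minimiser. That approximation therefore gives $2W_*$, which has the correct exponent and twice the correct coefficient.

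## VI. Conclusion

In the thermodynamic limit the ExpRRG model obeys the exact recursion (5). We have used it to prove that the critical range is $1/\ln(K-1)$, that the critical disorder diverges there as in Eq. (2), and that for $\xi_c<\xi<2\xi_c$ strong disorder leaves no localised states. Near $\xi_c$, any regime intervening between the two spectral phases has relative width $O(\delta\ln\delta^{-1})$.

The cycles that dominate (15) at the transition have length of order $1/\delta$. This suggests that exact diagonalisation needs $\ln N\gg1/\delta$ to resolve the double pole, which may explain why the available sizes appear compatible with Eq. (1).

Three questions are not settled here. We have not determined the rate at which the IPR vanishes, and hence the multifractal exponents. For $W_*<W\le2W_*$, our finite-graph localisation result concerns the return probability only, not the IPR of individual eigenstates. Finally, the random-hopping variant of Ref. [9] lacks the identity (3) and needs a different method.

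## Appendix A: Tails of the cavity fields

Here we prove Lemma 1. Cauchy-type density bounds are also propagated through a tree recursion in Ref. [15]. We need the tail amplitude itself.

Fix $L\ge1$ with $\theta'=(1+1/L)^4\theta<1$ on $\Xi$, and put $h(y)=(1+|Ly|^{-1})^4$. We claim that every finite branch $V$ with root $o$ satisfies

$$
m(Z_o)\le C_1\gamma,\qquad|u_{Z_o}-A_V|\le C_2\sigma\gamma\,h,\qquad A_V=b\rho(E)\sum_{y\in V}a^{2r_{oy}}.\tag{A1}
$$

Note that $A_V\le A(E)\le C\sigma$. Below, $C$ is independent of $C_1$ and $C_2$, and $\sigma$ is small enough that $C_2\gamma\le1$.

**The on-site term.** We have $u_q(y)=b\rho(E+a^{-1}-b/y)$. The Gaussian satisfies $\rho(\epsilon)\le C/(W+|\epsilon|)$ and $|\rho'(\epsilon)|\le C/(W+|\epsilon|)^2$. These give

$$
\|p_q\|_\infty\le C\sigma^{-2},\qquad m(q)\le C\gamma,\qquad|u_q-b\rho(E)|\le C\sigma^2h.
$$

The first bound follows from $\|p_q\|_\infty=b^{-1}\sup_\epsilon(E+a^{-1}-\epsilon)^2\rho(\epsilon)$. The second follows by integrating $\mathbb P(|q|>y)\le\min(1,C\sigma/y)$. For the third, use the mean value theorem when $|a^{-1}-b/y|\le1/(2\sigma)$. Otherwise $|y|\le C\sigma$, and boundedness of $\rho$ suffices.

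**A sum rule.** Let $X=\sum_iY_i$ be a sum of at most $K$ independent variables with densities, and let $S_i=X-Y_i$. Splitting according to the largest summand gives

$$
u_X(x)=\sum_i\mathbb E\big[u_{Y_i}(x-S_i)\,\chi_i\big],\qquad\chi_i=\frac{x^2}{(x-S_i)^2}\,1\Big\{|x-S_i|>\max_{j\ne i}|Y_j|\Big\}.\tag{A2}
$$

Where the indicator is nonzero, $|x-S_i|\ge|x|/K$. The indicator equals one whenever $\sum_{j\ne i}|Y_j|<|x|/2$. Hence both $\chi_i$ and $\chi_ih(x-S_i)/h(x)$ differ from one by at most $C\min(\sum_{j\neq i}|Y_j|/|x|,1)$.

Suppose that $|u_{Y_i}-\alpha_i|\le\Delta_ih$ with $\alpha_i\ge0$. Write $\alpha=\sum\alpha_i$, $\Delta=\sum\Delta_i$ and $\bar m=\sum m(Y_i)$. Then

$$
|u_X(x)-\alpha|\le\Delta h(x)+C\bar m\,(1+|x|^{-1})\,[\alpha+\Delta h(x)].\tag{A3}
$$

**Induction on the depth.** Assume (A1) for the children of $o$, if it has any, and apply the sum rule to $X=q+\sum a^2Z_i$. We have $u_{a^2Z}(y)=a^2u_Z(y/a^2)$ and $h(y/a^2)\le h(y)$. Also,

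$$
m(a^2Z)\le a^2m(Z)+\mathbb P(|Z|>1)\le a^2C_1\gamma+C\sigma.
$$

Thus $\alpha=A_V$, $\Delta\le(\theta C_2+C)\sigma\gamma$ and $\bar m\le(\theta C_1+C)\gamma$. For $|x|\ge\sigma^{3/4}$, Eq. (A3) gives

$$
|u_X(x)-A_V|\le\big[\theta C_2+C(1+C_1)+o(1)\big]\,\sigma\gamma\,h(x),
$$

where $o(1)\to0$ as $\sigma\to0$ at fixed $C_1,C_2$. The same bound holds for $|x|<\sigma^{3/4}$. There $u_X(x)\le x^2\|p_q\|_\infty\le C\sigma^{-1/2}$, whereas $\sigma\gamma h(x)\ge L^{-4}\sigma^{-1}$.

Next, $u_Y(y)$ is the density of $1/Y$ at $1/y$, and $1/Z_o=1/X-1$. So $u_{Z_o}(y)=u_X(x)$ with $1/x=1/y+1$, and $h(x)\le(1+1/L)^4h(y)$. The density bound in (A1) is therefore reproduced if

$$
\theta'C_2+C(1+C_1)+o(1)\le C_2.
$$

On $\{|Z_o|\le1/L\}$ we have $|Z_o|\le(1+1/L)\min(|X|,1)$. The density bound gives $\mathbb P(|Z_o|>1/L)\le C\sigma$. Consequently

$$
m(Z_o)\le(1+1/L)\,\bar m+C\sigma\le(\theta'C_1+C)\gamma.
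$$

Choose $C_1$ large, then $C_2$ large, and then $\sigma$ small. This closes the induction.

**The path variable.** Apply (A3) to $c\zeta=q+a^2\sum_{i=1}^{k-1}Z_i$, and use $u_\zeta(y)=c^{-1}u_{c\zeta}(cy)$ and the subadditivity of $m$. This gives the bounds of Lemma 1, with

$$
A'=\frac{b\rho(E)+a^2\sum_iA_{V_i}}c.
$$

As the side branches grow, $A'$ increases to $[1-\theta+(k-1)a^2]A(E)/c=A(E)$. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[3] R. Abou-Chacra and D. J. Thouless, J. Phys. C **7**, 65 (1974).

[4] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[5] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013), arXiv:1104.0969.

[6] V. Bapst, J. Math. Phys. **55**, 092101 (2014), arXiv:1303.4908.

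[7] A. Aggarwal and P. Lopatto, *Mobility edge for the Anderson model on the Bethe lattice*, arXiv:2503.08949.

[8] S. Liu and P. Lopatto, *Mobility edge for the Anderson model on random regular graphs*, arXiv:2603.14230.

[9] B. Saha and S. Roy, *Anderson localisation in spatially structured random graphs*, arXiv:2601.00220.

[10] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[11] P. A. Nosov, I. M. Khaymovich and V. E. Kravtsov, Phys. Rev. B **99**, 104203 (2019), arXiv:1810.01492.

[12] R. B. Bapat, A. K. Lal and S. Pati, Linear Algebra Appl. **416**, 799 (2006).

[13] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[14] J. Schenker, *How large is large? Estimating the critical disorder for the Anderson model*, arXiv:1305.6987.

[15] R. Drogin and C. K. Smart, *The regular tree Anderson model at low disorder*, arXiv:2511.10564.
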